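# A short proof of the expansion theorem for proper localities

Claude

*Autonomous unpublished manuscript*

## Introduction

This note concerns Chermak's papers [Ch2] and [Ch3], whose numbered items will carry the prefixes I and II. Items from [Ch3] are quoted only for definitions and for attribution.

A locality $(\mathcal L,\Delta,S)$ can always be restricted to a smaller closed set of objects. The main theorem of [Ch3] says that for a proper locality this process can be reversed, in just one way, and without disturbing the partial normal subgroups. It has two parts. The terminology is recalled in section 1.

**Theorem A1.** *Suppose that $(\mathcal L,\Delta,S)$ is a proper locality on $\mathcal F$, and that $\Delta\subseteq\Delta^+\subseteq\mathcal F^s$ where $\Delta^+$ is $\mathcal F$-closed.*

(a) *Some proper locality $(\mathcal L^+,\Delta^+,S)$ on $\mathcal F$ satisfies $\mathcal L^+|_\Delta=\mathcal L$ and $\mathcal L^+=\langle\mathcal L\rangle$.*

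(b) *If $(\widetilde{\mathcal L},\Delta^+,S)$ is a proper locality on $\mathcal F$ with $\widetilde{\mathcal L}|_\Delta=\mathcal L$, then the identity map of $\mathcal L$ extends to exactly one isomorphism $\mathcal L^+\to\widetilde{\mathcal L}$.*

**Theorem A2.** *In the situation of Theorem A1, each $\mathcal N\trianglelefteq\mathcal L$ equals $\mathcal N^+\cap\mathcal L$ for exactly one $\mathcal N^+\trianglelefteq\mathcal L^+$. The rule $\mathcal N\mapsto\mathcal N^+$ is a bijection between the partial normal subgroups of the two localities, and it preserves inclusions in both directions.*

Theorem A1 is also proved by Henke [He1, Theorem 7.2], and it has a precursor for quasicentric linking systems in [BCGLO]. The proofs in [Ch3] and [He1] adjoin one conjugacy class of objects at a time, by the method of [Ch1, section 5]. The new elements are equivalence classes of triples, and much of the work goes into showing that their products are well defined. Chermak's proof of Theorem A2 uses the theory of quotient localities, and expands $\mathcal L/\mathcal N$ alongside $\mathcal L$. Henke's later proof [He2, Theorem C] avoids computing with triples, by combining [Ch1, Theorem 5.14] with a lemma on extending homomorphisms.

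We also adjoin one class $\mathcal R$ at a time, and our construction is a normalized form of Chermak's. We fix $R\in\mathcal R$ and a *transversal*, consisting of one element $x_U$ for each $U\in\mathcal R$, which conjugates $U$ to $R$ and $N_S(U)$ into $S$. The new elements are then simply arrows of the groupoid $\mathcal R\times N_{\mathcal L}(R)\times\mathcal R$. No equivalence relation or pushout is needed.

The main new point is that the transversal can be adapted to a given $\mathcal N\trianglelefteq\mathcal L$ (2.5 and 4.2). Once this is done, $\mathcal N^+$ can be written down: a new element $(U,m,V)$ lies in $\mathcal N^+$ if and only if $U$ and $V$ are $\mathcal N$-conjugate and $m\in\mathcal N$. Thus quotient localities disappear from the proof, together with the theory of maximal cosets on which they rest.

Apart from elementary group theory and the formal rules for partial groups, we quote only the basic properties of conjugation listed in 1.1, and Thompson's $A\times B$ Lemma. In particular the saturation of $\mathcal F$ (Theorem B of [Ch3]) is neither used nor reproved. Section 2 contains the Sylow-type arguments, sections 3 and 4 treat a single class, and section 5 completes the induction.

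## Section 1: Localities

Mappings are written on the right, and $\mathbf W(X)$ is the set of words in $X$. A *partial group* (I.1.1) is a set $\mathcal L$ with an involutory bijection $g\mapsto g^{-1}$ and a product $\Pi:\mathbf D\to\mathcal L$, where $\mathbf D\subseteq\mathbf W(\mathcal L)$, subject to three conditions.

- **(P1)** $\mathbf D$ contains the words of length at most $1$ and all segments of its members, and $\Pi(g)=g$ for $g\in\mathcal L$.
- **(P2)** If a segment $v$ of $w\in\mathbf D$ is replaced by $\Pi(v)$, the result is in $\mathbf D$ and has the same product as $w$.
- **(P3)** If $w\in\mathbf D$ then $w^{-1}\circ w\in\mathbf D$, with product $\mathbf 1:=\Pi(\emptyset)$.

Inside a word belonging to $\mathbf D$ one may therefore bracket and cancel as in a group (I.1.4). Write $a^g=\Pi(g^{-1},a,g)$ when this is defined.

A *locality* $(\mathcal L,\Delta,S)$ consists of a finite partial group $\mathcal L$, a maximal $p$-subgroup $S$, and a non-empty set $\Delta$ of subgroups of $S$, called *objects*. The set $\Delta$ is to be closed under overgroups in $S$ and under conjugation into $S$. A word $(g_1,\dots,g_k)$ is to lie in $\mathbf D$ precisely when there are objects $P_0,\dots,P_k$ with $P_{i-1}^{g_i}=P_i$, and it is then said to be in $\mathbf D$ *via* $P_0$. (This is the form of I.2.8 used in [He2].)

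Let $S_g$ be the set of $a\in S$ such that $a^g$ is defined and lies in $S$, and let $c_g:S_g\to S$ be conjugation by $g$. For $w=(g_1,\dots,g_k)$ let $c_w$ be the composite $c_{g_1}\cdots c_{g_k}$ of partial maps, and let $S_w$ be its domain. The following facts are I.2.3, I.2.6 and I.2.7. They will often be used without comment.

**Lemma 1.1.** *Let $(\mathcal L,\Delta,S)$ be a locality.*

(a) *$S_g\in\Delta$, and $c_g:S_g\to S_{g^{-1}}$ is an isomorphism with inverse $c_{g^{-1}}$.*

(b) *$w\in\mathbf D$ if and only if $S_w\in\Delta$, and then $c_{\Pi(w)}$ extends $c_w$.*

(c) *For $P\in\Delta$, $N_{\mathcal L}(P)$ is a subgroup of $\mathcal L$. If $P\le S_g$ then conjugation by $g$ is an isomorphism $N_{\mathcal L}(P)\to N_{\mathcal L}(P^g)$. If also $P^g\le S_h$ then $(a^g)^h=a^{gh}$ for all $a\in N_{\mathcal L}(P)$.* ∎

By (a) and (b), $N_{\mathcal L}(U)$ is a partial subgroup for every $U\le S$. Also, if $U\le P$ then the isomorphism in (c) sends elements normalizing $U$ to elements normalizing $U^g$.

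**Definition 1.2** (cf. II.1.8 and II.2.4). The locality $\mathcal L$ is *on* the fusion system $\mathcal F$ whose morphisms are the restrictions of the maps $c_w$. A non-empty set of subgroups of $S$ is *$\mathcal F$-closed* if it is closed under $\mathcal F$-conjugacy and overgroups. A subgroup $R\le S$ is *fully normalized* if $|N_S(R)|\ge|N_S(U)|$ for all $\mathcal F$-conjugates $U$ of $R$. It is *centric* if $C_S(U)\le U$ for all such $U$.

Write $Q=O_p(N_{\mathcal F}(R))$ for the largest normal subgroup of the fusion system $N_{\mathcal F}(R)$. We need only two properties of $Q$, both immediate from its definition:

- $R\le Q\trianglelefteq N_S(R)$.
- If $R\le P\le N_S(R)$, then each $\mathcal F$-homomorphism on $P$ leaving $R$ invariant extends to one on $PQ$ leaving $Q$ invariant.

The set $\mathcal F^s$ consists of the conjugates of those fully normalized $R$ for which $Q$ is centric. The set $\mathcal F^{cr}$ consists of the conjugates of those for which moreover $Q=R$. A finite group $G$ has *characteristic $p$* if $C_G(O_p(G))\le O_p(G)$. The locality is *proper* if $\mathcal F^{cr}\subseteq\Delta$ and every $N_{\mathcal L}(P)$ with $P\in\Delta$ has characteristic $p$.

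**Definition 1.3.** For an $\mathcal F$-closed set $\Gamma\subseteq\Delta$, the *restriction* $\mathcal L|_\Gamma$ is the set $\{g\in\mathcal L\mid S_g\in\Gamma\}$, with $\Pi$ restricted to the words $w$ such that $S_w\in\Gamma$.

This is a partial group by 1.1. If $S_g\in\Gamma$ and $a\in S_g$ then $S_{(g^{-1},a,g)}=S_{g^{-1}}\in\Gamma$, so restriction does not alter $S_g$ or $c_g$. Hence $(\mathcal L|_\Gamma,\Gamma,S)$ is a locality, and each $P\in\Gamma$ has the same normalizer there as in $\mathcal L$.

We include the usual proof of the following standard fact.

**Lemma 1.4.** *If $G$ has characteristic $p$ and $R$ is a $p$-subgroup of $G$, then $H=N_G(R)$ has characteristic $p$.*

*Proof.* Thompson's lemma [Gor, Theorem 5.3.4] states that if $A\times B$ acts on a $p$-group $O$, where $B$ is a $p$-group and $A$ is a $p'$-group centralizing $C_O(B)$, then $A$ centralizes $O$. Take $O=O_p(G)$ and $B=O_p(H)$, and let $A$ be a $p'$-subgroup of $C_H(B)$. As $R\le B$ we have $C_O(B)\le O\cap H\le B$. So $A$ centralizes $O$, and $A=1$. Thus $C_H(B)$ is a normal $p$-subgroup of $H$. ∎

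## Section 2: Conjugation by a partial normal subgroup

In this section $(\mathcal L,\Delta,S)$ is any locality on $\mathcal F$, $\mathcal N$ is a partial normal subgroup, and $T=S\cap\mathcal N$. The first three lemmas are essentially known, and we give direct proofs.

**Lemma 2.1.**

(a) *$\mathcal NS$ is a partial subgroup of $\mathcal L$.*

(b) *Let $H\subseteq\mathcal NS$ be a subgroup of $\mathcal L$, and let $X\in Syl_p(H)$. Then each $p$-subgroup of $H$ is conjugated into $X$ by an element of $H\cap\mathcal N$.*

(c) *If $n\in\mathcal N$ and $U\le S_n$ then $U^nT=UT$.*

*Proof.* Let $s\in S$. By 1.1(b), a word stays in $\mathbf D$ when $s$ is appended at either end, or when $(s^{-1},s)$ is inserted anywhere. In particular $g\in\mathcal Ns$ if and only if $gs^{-1}\in\mathcal N$.

Let $(g_1,\dots,g_k)\in\mathbf D$ with $g_i\in\mathcal Ns_i$ and $s_i\in S$. Set $t_0=\mathbf 1$ and $t_i=s_1\cdots s_i$. Then $g_1\cdots g_kt_k^{-1}$ is the product of the elements
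$$t_{i-1}g_it_i^{-1}=t_{i-1}(g_is_i^{-1})t_{i-1}^{-1}\in\mathcal N,$$
and so
$$g_1\cdots g_k\in\mathcal N s_1\cdots s_k.\tag{$*$}$$
Since $(ns)^{-1}=s^{-1}n^{-1}$, this proves (a). In (b), $(*)$ gives $h^{|S|}\in\mathcal N$ for all $h\in H$. Hence $H=(H\cap\mathcal N)X$, and Sylow's theorem applies. In (c), $(*)$ gives $a^n\in S\cap\mathcal Na=Ta$ for all $a\in U$. ∎

The next lemma is a relative form of Sylow's theorem for localities (cf. I.2.11).

**Lemma 2.2.** *Let $P\in\Delta$, and let $X$ be a $p$-subgroup of $G_P:=N_{\mathcal L}(P)\cap\mathcal NS$. Then there exists $n\in\mathcal N$ with $P\le S_n$ and $X^n\le S$.*

*Proof.* Use downward induction on $|P|$. By 1.1(c) and 2.1(a) we may replace $(P,X)$ by $(P^n,X^n)$, for any $n\in\mathcal N$ with $P\le S_n$. So we may assume that $D=N_S(P)$ satisfies $|D|\ge|N_S(P^n)|$ for all such $n$. By 2.1(b) it suffices to show that $D\in Syl_p(G_P)$.

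If $P=S$, this follows from the maximality of $S$. Otherwise $D>P$. Let $E$ be the normalizer of $D$ in a Sylow $p$-subgroup of $G_P$ containing $D$. Then $E\le G_D$, so by induction there is $n\in\mathcal N$ with $D\le S_n$ and $E^n\le S$. Now $E^n\le N_S(P^n)$, whence $E=D$. Thus $D$ is a Sylow subgroup. ∎

From this we obtain what we need of the Frattini Lemma and Stellmacher's Splitting Lemma (I.3.11 and I.3.12).

**Lemma 2.3.** *For each $g\in\mathcal L$ there exists $n\in\mathcal N$ with $S_{(g,n)}=S_g$ and $T\le S_{gn}$.*

*Proof.* Among the $n\in\mathcal N$ with $S_{(g,n)}=S_g$, choose one for which $P=S_{gn}$ has largest order. Set $h=gn$ and $A=N_{PT}(P)=N_T(P)P$. Then $A^h\le G_{P^h}$, so 2.2 gives $n'\in\mathcal N$ with $P^h\le S_{n'}$ and $A^{hn'}\le S$. As $(g,n,n')\in\mathbf D$ via $S_g$, the element $nn'$ was a candidate for $n$, and $A\le S_{g(nn')}$. Hence $A=P$, and so $PT=P$. ∎

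**Definition 2.4.** The *$\mathcal N$-classes* of subgroups of $S$ are the classes of the equivalence relation generated by the pairs $(U,U^n)$ with $n\in\mathcal N$ and $U\le S_n$. Thus the $\mathcal L$-classes are the $\mathcal F$-conjugacy classes. Call $U\le S$ *admissible* if each subgroup of $S$ properly containing an $\mathcal F$-conjugate of $U$ is an object.

If $U$ is admissible and $U\le P\in\Delta$ then $N_P(U)\in\Delta$, since either $U=P$ or $U<N_P(U)$.

The following result is the key to both theorems. For $\mathcal N=\mathcal L$ it corresponds to II.3.6. The argument is in the style of Alperin's fusion theorem [Al].

**Proposition 2.5.** *Let $\mathcal C$ be an $\mathcal N$-class of admissible subgroups, and let $R\in\mathcal C$ have $|N_S(R)|$ as large as possible. Then for each $U\in\mathcal C$ there exists $n\in\mathcal N$ with $N_S(U)\le S_n$ and $U^n=R$.*

*Proof.* Let $\mathcal A$ be the set of $U\in\mathcal C$ for which such an $n$ exists. Then $R\in\mathcal A$. Consider the pairs $(U,g)\in\mathcal C\times\mathcal N$ with $U\le S_g$. Call $|N_{S_g}(U)|$ the *weight* of such a pair, and say that the pair *crosses* if exactly one of $U$ and $U^g$ is in $\mathcal A$.

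Suppose that $\mathcal A\ne\mathcal C$, and let $(U,g)$ be a crossing pair of greatest weight. As $(U^g,g^{-1})$ has the same weight, we may assume $U\notin\mathcal A$. Let $n\in\mathcal N$ satisfy $N_S(U^g)\le S_n$ and $(U^g)^n=R$. Then $(g,n)\in\mathbf D$ via $N_{S_g}(U)$, so replacing $g$ by $gn$ does not lower the weight. Thus we may assume $U^g=R$.

Set $P=N_{S_g}(U)\in\Delta$. As $U\notin\mathcal A$ we have $|P|<|N_S(U)|\le|N_S(R)|$. Therefore
$$A:=N_S(U)\cap N_S(P)>P\quad\text{and}\quad B:=N_S(R)\cap N_S(P^g)>P^g.$$
Both $A$ and $B^{g^{-1}}$ are $p$-subgroups of the group $H=N_{G_P}(U)$. Let $A\le X\in Syl_p(H)$. By 2.1(b) there is $h\in H\cap\mathcal N$ with $B^{g^{-1}h}\le X$. By 2.2 there is $y\in\mathcal N$ with $P\le S_y$ and $X^y\le S$.

The product $z=g^{-1}hy\in\mathcal N$ is defined via $P^g$, and we have
$$A\le S_y,\qquad B\le S_z,\qquad U^y=R^z.$$
So one of the pairs $(U,y)$ and $(R,z)$ crosses. Both have weight greater than $|P|$, a contradiction. ∎

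The last lemma of this section adapts the argument of II.2.3 (cf. [He1, Proposition 5]). It is arranged so that $N_{\mathcal L}(R)$ does not first have to be made into a locality.

**Lemma 2.6.** *Assume that $\mathcal L$ is proper. Let $R$ be admissible and fully normalized, and set $Q=O_p(N_{\mathcal F}(R))$. Then $N_{\mathcal L}(R)\subseteq N_{\mathcal L}(Q)$.*

*Proof.* Suppose not, and choose $g\in N_{\mathcal L}(R)\setminus N_{\mathcal L}(Q)$ so that $P=N_{S_g}(R)\in\Delta$ has largest order. The map $c_g|_P$ extends to an $\mathcal F$-homomorphism on $PQ$ leaving $Q$ invariant. By 1.1(b) this extension is conjugation by some $h\in N_{\mathcal L}(Q)$. In particular $Q\not\le P$, and so $P<N_S(R)$. The element $z=gh^{-1}$ is defined via $P$ and centralizes $P$. Since $g=zh$, we have $z\notin N_{\mathcal L}(Q)$.

The group $H=N_{\mathcal L}(P)\cap N_{\mathcal L}(R)$ contains $z$, and has characteristic $p$ by 1.4. Let $X\in Syl_p(H)$ contain $A:=N_S(R)\cap N_S(P)>P$. By 2.2, with $\mathcal N=\mathcal L$, there is $y\in\mathcal L$ with $P\le S_y$ and $X^y\le N_S(R^y)$. Multiplying $y$ by the element which 2.5 provides for $R^y$, we obtain $x\in N_{\mathcal L}(R)$ with $P\le S_x$ and $X^x\le N_S(R)$.

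As $A\le S_x$, the choice of $g$ forces $x\in N_{\mathcal L}(Q)$. Hence $z^x\in N_{\mathcal L}(R)\setminus N_{\mathcal L}(Q)$. But $z^x$ normalizes $O_p(H)^x\le N_S(R)$, so the choice of $g$ also forces $|O_p(H)|\le|P|$. Thus $O_p(H)=P$, and
$$z\in C_H(P)\le P\le N_S(R)\subseteq N_{\mathcal L}(Q),$$
a contradiction. ∎

## Section 3: Elementary expansions

The following is in force in this section and the next.

**Hypothesis 3.1.** $(\mathcal L,\Delta,S)$ is a proper locality on $\mathcal F$, and $\mathcal R\subseteq\mathcal F^s\setminus\Delta$ is an $\mathcal F$-conjugacy class such that $\Delta^+=\Delta\cup\mathcal R$ is $\mathcal F$-closed.

By an *expansion* we mean a proper locality on $\mathcal F$, with $\Delta^+$ as its set of objects, whose restriction to $\Delta$ is $\mathcal L$. Let $\mathcal L'$ stand either for $\mathcal L$ or for an expansion, with product $\Pi':\mathbf D'\to\mathcal L'$. The members of $\mathcal R$ are admissible in $\mathcal L'$. Fix a fully normalized $R\in\mathcal R$ such that $Q=O_p(N_{\mathcal F}(R))$ is centric, and set $M=N_{\mathcal L}(R)$.

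**Lemma 3.2.** *$M$ is a subgroup of $\mathcal L$ of characteristic $p$, and $N_{\mathcal L'}(R)=M$.*

*Proof.* As $R\notin\mathcal F^{cr}$ we have $R<Q$, so $Q\in\Delta$. By 2.6, $N_{\mathcal L'}(R)$ is the normalizer of $R$ in the group $N_{\mathcal L'}(Q)=N_{\mathcal L}(Q)$. Now apply 1.4. ∎

**Definition 3.3.** A *transversal* is a family $(x_U)_{U\in\mathcal R}$ in $\mathcal L$ with $N_S(U)\le S_{x_U}$ and $U^{x_U}=R$. Transversals exist by 2.5, and we fix one.

An *arrow* from $U$ to $V$ is a triple $\alpha=(U,m,V)\in\mathcal R\times M\times\mathcal R$. The arrows form a groupoid under
$$(U,m,V)(V,m',W)=(U,mm',W).$$
Let $\widehat\alpha$ be the word $(x_U,m,x_V^{-1})$. We say that $\alpha$ *induces* the isomorphism $U\to V$ given by $c_{\widehat\alpha}$. A product of arrows induces the composite of the maps induced by its factors.

For $g\in\mathcal L'$ and $U\in\mathcal R$ with $U\le S_g$, set
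$$[U,g]=(U,\ x_U^{-1}gx_V,\ V),\qquad\text{where }V=U^g.$$
For $w=(g_1,\dots,g_k)$ with $U\le S_w$, let $U=U_0,U_1,\dots,U_k$ be the successive images of $U$, and set
$$[U,w]=[U_0,g_1]\cdots[U_{k-1},g_k].$$
For the empty word this means $(U,\mathbf 1,U)$.

**Lemma 3.4.** *Each $[U,g]$ is a well-defined arrow, and the following hold.*

(a) *If $w\in\mathbf D'$ and $U\le S_w$, then $[U,\Pi'(w)]=[U,w]$.*

(b) *An arrow $\alpha$ with source $U$ equals $[U,g]$ if and only if $\widehat\alpha\in\mathbf D'$ and $\Pi'(\widehat\alpha)=g$. In that case $\alpha$ induces $c_g|_U$.*

*Proof.* Let $w$ be as in (a). Then $P=N_{S_w}(U)$ is an object of $\mathcal L'$, and its $i$-th image along $w$ lies in $N_S(U_i)\le S_{x_{U_i}}$. Hence
$$(x_{U_0}^{-1},g_1,x_{U_1})\circ\cdots\circ(x_{U_{k-1}}^{-1},g_k,x_{U_k})\in\mathbf D'\quad\text{via }P^{x_U}.$$
For $k=1$ this shows that $x_U^{-1}gx_V$ is defined and normalizes $R$, so that it lies in $M$. For general $k$, cancellation gives (a).

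If $\alpha=[U,g]$, then $(x_U,x_U^{-1},g,x_V,x_V^{-1})\in\mathbf D'$ via $N_{S_g}(U)$. So $\widehat\alpha\in\mathbf D'$, with product $g$. Conversely, let $\alpha=(U,m,V)$, and suppose that $\widehat\alpha\in\mathbf D'$ has product $g$. Then $c_g$ extends $c_{\widehat\alpha}$, and cancellation in $(x_U^{-1})\circ\widehat\alpha\circ(x_V)\in\mathbf D'$ gives $x_U^{-1}gx_V=m$. ∎

**(3.5) The construction.** Call an arrow $\alpha=(U,m,V)$ *new* if it is not of the form $[U,g]$ with $g\in\mathcal L$. By 3.4(b) this means that $\widehat\alpha\notin\mathbf D$, or equivalently that $S_{\widehat\alpha}=U$. The inverse of a new arrow is new. Set
$$\mathcal L^+=\mathcal L\sqcup\{\text{new arrows}\},$$
with the inversion coming from $\mathcal L$ and from the groupoid.

Attach to each $g\in\mathcal L^+$ an $\mathcal F$-isomorphism $\gamma_g$, with domain $\Sigma_g\in\Delta^+$, as follows. For $g\in\mathcal L$ take $\gamma_g=c_g$. For a new arrow $g$ with source $U$ take $\gamma_g=c_{\widehat g}$, so that $\Sigma_g=U$, and put $[U,g]=g$. In both cases $\gamma_{g^{-1}}=\gamma_g^{-1}$, and 3.4 yields:

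**(1)** The map $(U,g)\mapsto[U,g]$ is a bijection from $\{(U,g)\in\mathcal R\times\mathcal L^+\mid U\le\Sigma_g\}$ to the set of all arrows. The arrow $[U,g]$ induces $\gamma_g|_U$, and its inverse is $[U\gamma_g,g^{-1}]$.

For $w\in\mathbf W(\mathcal L^+)$ let $\gamma_w$ be the composite of the maps attached to its entries, and let $\Sigma_w$ be its domain. If $U\in\mathcal R$ and $U\le\Sigma_w$, define $[U,w]$ as a product of arrows, as in 3.3. It induces $\gamma_w|_U$. Set
$$\mathbf D^+=\{w\in\mathbf W(\mathcal L^+)\mid\Sigma_w\in\Delta^+\}.$$
For any segment $v$ of $w$, the group $\Sigma_v$ contains an $\mathcal F$-conjugate of $\Sigma_w$. So $\mathbf D^+$ is closed under taking segments, and a word $w$ with $\Sigma_w\in\Delta$ has no new entries. Thus $\Sigma_w\in\Delta$ if and only if $w\in\mathbf D$.

For $w\in\mathbf D$ set $\Pi^+(w)=\Pi(w)$. For $w\in\mathbf D^+\setminus\mathbf D$ we have $U:=\Sigma_w\in\mathcal R$, and we let $\Pi^+(w)$ be the unique $g$ with $[U,g]=[U,w]$. Then:

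**(2)** For all $w\in\mathbf D^+$, the map $\gamma_{\Pi^+(w)}$ extends $\gamma_w$, and $[U,\Pi^+(w)]=[U,w]$ for each $U\in\mathcal R$ with $U\le\Sigma_w$.

Indeed, (2) follows from 1.1(b) and 3.4(a) if $w\in\mathbf D$, and from (1) and the definition otherwise.

**Lemma 3.6.** *$\mathcal L^+$ is a partial group.*

*Proof.* (P1) is clear, and (P2) and (P3) hold for $w\in\mathbf D$. So let $U=\Sigma_w\in\mathcal R$.

Let $w'$ be obtained from $w$ by replacing a segment $v$ with $\Pi^+(v)$. By (2), applied to $v$, we have $U\le\Sigma_{w'}$ and $[U,w']=[U,w]$. So $w'\in\mathbf D^+$, and $\Pi^+(w')=\Pi^+(w)$ by (2) and (1). This is (P2).

Set $V=U\gamma_w$. Then $\Sigma_{w^{-1}\circ w}=V$ and
$$[V,w^{-1}\circ w]=[U,w]^{-1}[U,w]=[V,\mathbf 1],$$
which gives (P3). ∎

**Lemma 3.7.** *In the partial group $\mathcal L^+$ we have $S_g=\Sigma_g$ and $c_g=\gamma_g$ for all $g$.*

*Proof.* Let $a,b\in S$ and $w=(g^{-1},a,g)$. We must show that the following are equivalent:

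(i) $w\in\mathbf D^+$ and $\Pi^+(w)=b$;

(ii) $a\in\Sigma_g$ and $a\gamma_g=b$.

Each implies that $a$ normalizes $\Sigma_g$. For (ii) this is obvious. For (i) we borrow a step from Stellmacher's proof of I.2.6. The word $(g,g^{-1},a,g,b^{-1})$ is in $\mathbf D^+$, and bracketing it in two ways gives $\Pi^+(a,g,b^{-1})=g$. Then $(\Sigma_g)^{a^{-1}}\le\Sigma_g$ by (2).

We may therefore assume that $a$ normalizes $\Sigma_g$, so that $\Sigma_w=\Sigma_{g^{-1}}$. If $g\in\mathcal L$ then $w\in\mathbf D$, and the equivalence is the definition of $c_g$ in $\mathcal L$.

Let $g=(U,m,V)$ be new. Then $a\in N_S(U)$, and $[V,w]=(V,(a^{x_U})^m,V)$. So (i) holds if and only if
$$b\in N_S(V)\quad\text{and}\quad (a^{x_U})^m=b^{x_V}.$$
This follows from (ii). Conversely, if it holds then $a^{x_U}$ and $b^{x_V}$ lie in $S$, by the definition of a transversal. Hence $a\in S_{\widehat g}=\Sigma_g$ and $a\gamma_g=b$. ∎

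**Theorem 3.8.** *$(\mathcal L^+,\Delta^+,S)$ is an expansion, and it is generated by $\mathcal L$. Every expansion is isomorphic to $\mathcal L^+$ by a map which is the identity on $\mathcal L$.*

*Proof.* By 3.7, the conjugation maps of $\mathcal L^+$ generate $\mathcal F$, and $\mathbf D^+$ is the set of words carrying a chain of members of $\Delta^+$. If $X$ is a $p$-subgroup of $\mathcal L^+$ containing $S$, then $N_X(S)\le N_{\mathcal L}(S)$ by 3.7. So $N_X(S)=S$, and $X=S$. Thus $\mathcal L^+$ is a locality on $\mathcal F$, and $\mathcal L^+|_\Delta=\mathcal L$ by construction.

The normalizers of the members of $\Delta$ are unchanged. For $U\in\mathcal R$, (1) and (2) show that $g\mapsto[U,g]$ is an isomorphism from $N_{\mathcal L^+}(U)$ to the group of arrows from $U$ to $U$, which is a copy of $M$. So $\mathcal L^+$ is proper, by 3.2. Now 3.4(b) applies to $\mathcal L^+$, and expresses each element outside $\mathcal L$ as a product of three elements of $\mathcal L$.

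Let $\widetilde{\mathcal L}$ be any expansion. Every word $\widehat\alpha$ has a product in $\widetilde{\mathcal L}$. So by 3.4(b) every arrow is $[U,g]$ for exactly one pair $(U,g)$ with $g\in\widetilde{\mathcal L}$. The arrow is new if and only if $g\notin\mathcal L$, and then $U=S_g$. We thus have a bijection $\beta:\widetilde{\mathcal L}\to\mathcal L^+$, which fixes the elements of $\mathcal L$ and sends any other $g$ to $[S_g,g]$. It satisfies
$$\gamma_{g\beta}=c_g\quad\text{and}\quad[U,g\beta]=[U,g].$$
By the first equation, $\beta$ carries the domain of the product in $\widetilde{\mathcal L}$ onto $\mathbf D^+$. It preserves the products of words in $\mathbf D$. By the second equation and 3.4(a), it preserves all other products as well. ∎

## Section 4: Partial normal subgroups of an elementary expansion

Let $\mathcal L^+$ be an expansion, still under Hypothesis 3.1. The details of 3.5 play no further role. We use only 3.3 and 3.4, which are valid for every transversal.

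**Theorem 4.1.** *For each $\mathcal N\trianglelefteq\mathcal L$ there is exactly one $\mathcal N^+\trianglelefteq\mathcal L^+$ with $\mathcal N^+\cap\mathcal L=\mathcal N$.*

**(4.2) An adapted transversal.** Fix $\mathcal N$, and set $T=S\cap\mathcal N$. By 2.5 we may choose a representative in each $\mathcal N$-class contained in $\mathcal R$, and elements $n_U\in\mathcal N$, such that
$$N_S(U)\le S_{n_U}\quad\text{and}\quad U^{n_U}=U^*,$$
where $U^*$ denotes the representative of the class of $U$. Let $(y_U)$ be any transversal. The products
$$x_U=n_Uy_{U^*}$$
are defined via $N_S(U)$, and they again form a transversal. All arrows $[U,g]$ are now taken with respect to $(x_U)$. Set
$$\mathcal H=\{(U,m,V)\mid U^*=V^*,\ m\in M\cap\mathcal N\}.$$
This set of arrows is closed under products and inverses.

**Lemma 4.3.** *Let $\mathcal L'$ be $\mathcal L$ or $\mathcal L^+$, and let $\mathcal K\trianglelefteq\mathcal L'$ with $\mathcal K\cap\mathcal L=\mathcal N$. Let $g\in\mathcal L'$ and $U\in\mathcal R$ with $U\le S_g$. Then $g\in\mathcal K$ if and only if $[U,g]\in\mathcal H$.*

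*Proof.* Write $[U,g]=(U,m,V)$. Suppose that $g\in\mathcal K$. Then 2.5, applied to $\mathcal L'$ and $\mathcal K$, gives $k,k'\in\mathcal K$ with
$$N_S(U)\le S_k,\qquad N_S(V)\le S_{k'},\qquad U^k=V^{k'}.$$
Since $N_S(U)$ and $N_S(V)$ are in $\Delta$, both $k$ and $k'$ lie in $\mathcal K\cap\mathcal L=\mathcal N$. Hence $U^*=V^*$.

In proving either implication we may therefore assume that $U^*=V^*$. With $y=y_{U^*}$, the word
$$(n_U,\,y,\,y^{-1},\,n_U^{-1},\,g,\,n_V,\,y,\,y^{-1},\,n_V^{-1})$$
is in $\mathbf D'$ via $N_{S_g}(U)$. It follows that
$$m=(n_U^{-1}gn_V)^y\quad\text{and}\quad g=n_U\,m^{y^{-1}}n_V^{-1}.$$
So $g\in\mathcal K$ if and only if $m\in M\cap\mathcal K=M\cap\mathcal N$. ∎

By 4.3 with $\mathcal L'=\mathcal L^+$, the only candidate for $\mathcal N^+$ is
$$\mathcal N^+:=\mathcal N\cup\{g\in\mathcal L^+\setminus\mathcal L\mid[S_g,g]\in\mathcal H\}.$$
This set meets $\mathcal L$ in $\mathcal N$, so the next lemma completes the proof of 4.1.

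**Lemma 4.4.** *$\mathcal N^+\trianglelefteq\mathcal L^+$.*

*Proof.* By 4.3 with $\mathcal L'=\mathcal L$, and by the definition of $\mathcal N^+$, we have
$$g\in\mathcal N^+\iff[U,g]\in\mathcal H\tag{$*$}$$
for all $g\in\mathcal L^+$ and all $U\in\mathcal R$ with $U\le S_g$. Each $w\in\mathbf D^+$ either lies in $\mathbf D$ or has $S_w\in\mathcal R$. So $(*)$ and 3.4(a) show that $\mathcal N^+$ is a partial subgroup.

Let $f\in\mathcal N^+$ and $w=(g^{-1},f,g)\in\mathbf D^+$. If $w\in\mathbf D$ then $f^g\in\mathcal N$. Otherwise there are $U,V\in\mathcal R$ with
$$U,V\le S_g\quad\text{and}\quad U^f=V.$$
We show that $f^g\in\mathcal N^+$ whenever such $U$ and $V$ exist.

*Case 1: $U=V$.* Write $[U,f]=(U,k,U)$ and $[U,g]=(U,m,U^g)$. Then $k\in M\cap\mathcal N\trianglelefteq M$. So $[U^g,f^g]=(U^g,k^m,U^g)\in\mathcal H$, and $f^g\in\mathcal N^+$.

*Case 2: $U\ne V$.* Here $S_g>U$, so $g\in\mathcal L$. Take $n\in\mathcal N$ as in 2.3, and set $h=gn$. The word $(n,n^{-1},g^{-1},f,g,n,n^{-1})$ is in $\mathbf D^+$ via $U^g$, so $f^g=nf^hn^{-1}$. It therefore suffices to show that $f^h\in\mathcal N^+$.

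By $(*)$ we have $U^*=V^*$. By 2.1(c) and the choice of $n$,
$$Y:=UT=VT=U^*T\le S_h.$$
As $U\ne V$ we have $Y>U$, so $N_Y(U)\in\Delta$. This object lies in $S_{n_U}$, and $n_U$ conjugates it into $Y$ by 2.1(c). Hence $(h^{-1},n_U,h)\in\mathbf D$ via $N_Y(U)^h$, and $n_U^{\,h}\in\mathcal N$. In the same way $n_V^{\,h}\in\mathcal N$.

The element $k=n_U^{-1}fn_V\in\mathcal N^+$ is defined via $U^*$, and it normalizes $U^*\le S_h$. So $k^h\in\mathcal N^+$ by Case 1. Finally, the word
$$(h^{-1},n_U,h)\circ(h^{-1},n_U^{-1},f,n_V,h)\circ(h^{-1},n_V^{-1},h)$$
is in $\mathbf D^+$ via $U^h$, and it yields $f^h=n_U^{\,h}\,k^h\,(n_V^{\,h})^{-1}\in\mathcal N^+$. ∎

## Section 5: Theorem A

We now drop Hypothesis 3.1, and let $\Delta^+$ be as in the Introduction.

**5.1 (Proof of Theorem A1).** Use induction on $|\Delta^+\setminus\Delta|$, the case $\Delta^+=\Delta$ being trivial. Let $\mathcal R$ be the $\mathcal F$-conjugacy class of a member of $\Delta^+\setminus\Delta$ of largest order. Then $\Delta_1=\Delta\cup\mathcal R$ is $\mathcal F$-closed. By 3.8 there is a proper locality $(\mathcal L_1,\Delta_1,S)$ on $\mathcal F$ which restricts to $\mathcal L$ and is generated by $\mathcal L$. By induction there is a proper locality $(\mathcal L^+,\Delta^+,S)$ on $\mathcal F$ which restricts to $\mathcal L_1$ and is generated by $\mathcal L_1$. This proves (a).

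Let $\widetilde{\mathcal L}$ be as in (b). The fusion system of $\widetilde{\mathcal L}|_{\Delta_1}$ lies between those of $\mathcal L$ and $\widetilde{\mathcal L}$, so $\widetilde{\mathcal L}|_{\Delta_1}$ is a proper locality on $\mathcal F$. By 3.8 we may identify it with $\mathcal L_1$, keeping $\mathcal L$ fixed. Induction then gives an isomorphism $\mathcal L^+\to\widetilde{\mathcal L}$ which is the identity on $\mathcal L$. It is unique, because $\mathcal L$ generates $\mathcal L^+$ and the set on which two homomorphisms agree is a partial subgroup. ∎

**5.2 (Proof of Theorem A2).** Use the same induction. Intersection with $\mathcal L_1$ is a bijection from the partial normal subgroups of $\mathcal L^+$ to those of $\mathcal L_1$. By 4.1, intersection with $\mathcal L$ is a bijection from the latter to those of $\mathcal L$. So $\mathcal K\mapsto\mathcal K\cap\mathcal L$ is a bijection, and it clearly preserves inclusions. Let $\mathcal N\mapsto\mathcal N^+$ be its inverse.

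If $\mathcal M\subseteq\mathcal N$ are partial normal subgroups of $\mathcal L$, then $\mathcal M^+\cap\mathcal N^+$ is a partial normal subgroup of $\mathcal L^+$ meeting $\mathcal L$ in $\mathcal M$. It therefore equals $\mathcal M^+$, and so $\mathcal M^+\subseteq\mathcal N^+$. ∎
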